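\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\uu}{\mathfrak{u}}

\begin{document}

\title[A Short Construction of Urysohn Structures]{A Short Construction of Urysohn Structures in Continuous Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Gao and Ren that a finite relational continuous signature admits a (separable) Urysohn structure exactly when it is proper, and a Urysohn pre-structure exactly when it is semiproper. Both existence statements follow from one amalgamation lemma and a closing-off argument. The proof uses no space of one-point extensions, no rational approximation of finite structures, and no Fra\"iss\'e theory. We also supply an endpoint condition without which the original statement fails.
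\end{abstract}

\maketitle

\section{Introduction}

In the continuous first-order logic of Ben Yaacov and Usvyatsov \cite{BU}, a relational structure is a complete metric space with $[0,1]$-valued relations that obey prescribed moduli of continuity. When there are no relations, Urysohn \cite{Urysohn} found a separable structure in which every one-point extension of every finite subset is realized. Gao and Ren \cite[Theorem 1.1]{GR} determined the finite signatures for which such a structure exists. Their answer involves two conditions on the moduli, called \emph{properness} and \emph{semiproperness}. We give a new proof of it.

\begin{theorem}[Gao--Ren]\label{thm:main}
Let $\LL$ be a finite relational continuous signature with nondecreasing moduli of continuity.
\begin{enumerate}
\item[(i)] A Urysohn $\LL$-structure exists iff a separable one exists iff $\LL$ is proper.
\item[(ii)] A Urysohn $\LL$-pre-structure exists iff $\LL$ is semiproper.
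\end{enumerate}
\end{theorem}

A pre-structure differs from a structure in that its metric may be incomplete. The two conditions are given in Definition~\ref{def:proper}. That definition includes an endpoint requirement which is used in the proofs of \cite{GR} but not stated there. As we explain after the definition, the theorem is false without it.

The proof in \cite{GR}, the only one we know for the full statement, follows Kat\v{e}tov's method \cite{Katetov}. It first establishes amalgamation for arbitrary pre-structures. It then turns the set of one-point extensions of a pre-structure into a pre-structure, proves that the finitely supported extensions of a separable pre-structure form a separable set, iterates, and completes. The longest step is separability, where a finite structure has to be perturbed into one with values in a given countable set without violating any constraint.

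Earlier, Doucha \cite{Doucha1,Doucha2} had expanded the Urysohn space by Lipschitz predicates and Lipschitz maps, using rational Fra\"iss\'e classes and perturbations of a similar kind. Another possible route is Ben Yaacov's metric Fra\"iss\'e theory \cite{BY}, which produces approximately ultrahomogeneous limits. Bryant, Nies and Tupper \cite{BNT} showed that relational limits are exactly ultrahomogeneous if one-point extensions can be amalgamated with a linear bound on the distance between the new points. This route rests on the existence theorem of \cite{BY}, whose hypotheses must be checked. It would also need adapting, since the linear bound fails for a unary relation with modulus $r^2$.

Our proof makes two simplifications. First, we treat the metric and the relations of all arities in a single estimate. The resulting Lemma~\ref{lem:glue}, a nonlinear relative of the bounded amalgamation of \cite{BNT}, is the only amalgamation we need. Second, we never perturb a structure. A finite tuple is described by a point of a Euclidean space, and we build a countable pre-structure by realizing each rational open box \emph{whenever this is possible}. There is no need to know which boxes can be realized, and separability is automatic.

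The individual tools are not new. The closing-off argument is the usual construction of existentially closed models \cite[Section 8.2]{Hodges}, and the link between existential closure and the Urysohn sphere is recorded by Usvyatsov \cite{Usvyatsov}. The metric in Lemma~\ref{lem:glue} is the familiar one associated with an approximate isometry (see \cite{BY}). Relations are extended by McShane's formula \cite{McShane}, as in \cite{Doucha1,GR}. The passage from approximate to exact extensions by a Cauchy sequence goes back to Urysohn (see also \cite{BNT}). The use of superadditivity, and the test structures in the proof of necessity, are due to Gao and Ren. No result of these papers is assumed below. Unlike Kat\v{e}tov's method, our construction does not by itself show that the automorphism group is a universal Polish group.

There are three further sections. Section 2 fixes the terminology. Section 3 defines properness and semiproperness and proves the amalgamation lemma. Section 4 contains the proof of Theorem~\ref{thm:main}.

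\section{Preliminaries}

We use the setting of \cite{GR}.

\begin{definition}{\ }
\begin{enumerate}
\item[(i)] A \emph{modulus} is a nondecreasing function $\uu:[0,\infty)\to[0,\infty]$ with $\uu(r)>0$ for $r>0$ and $\lim_{r\to0}\uu(r)=\uu(0)=0$.
\item[(ii)] A \emph{signature} $\LL$ is a finite set of relation symbols. Each $R\in\LL$ comes with an arity $n\geq1$ and moduli $\uu_{R,1},\dots,\uu_{R,n}$.
\item[(iii)] An \emph{$\LL$-pre-structure} is a metric space $(M,d)$ with a function $R:M^n\to[0,1]$ for each $n$-ary $R\in\LL$, such that
\begin{equation}\label{UC}\tag{UC}
|R(\bar x)-R(\bar y)|\leq\sum_{i=1}^n\uu_{R,i}(d(x_i,y_i))
\end{equation}
for all $\bar x,\bar y\in M^n$. It is an \emph{$\LL$-structure} if $d$ is complete.
\end{enumerate}
\end{definition}

It is enough to check \eqref{UC} for tuples that differ in one coordinate. In particular, the class of pre-structures depends only on the truncated moduli
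$$w_{R,i}=\min\{1,\uu_{R,i}\}.$$
An \emph{embedding} is an isometric map preserving all relations, and $N$ is an \emph{extension} of $M\subseteq N$ if the inclusion is an embedding. Subsets of pre-structures, including the empty set, are pre-structures. So are unions of chains.

\begin{definition}
A pre-structure $U$ is \emph{Urysohn} if for every finite structure $B$ and every $b\in B$, each embedding of $B\setminus\{b\}$ into $U$ extends to an embedding of $B$.
\end{definition}

By induction, if $U$ is Urysohn and $B$ is a countable pre-structure, then each embedding of a finite subset of $B$ into $U$ extends to $B$. Applying this to countable dense sets, forth or back and forth, shows as usual that a separable Urysohn structure is universal for separable structures, ultrahomogeneous, and unique up to isomorphism. Conversely, a universal ultrahomogeneous structure is Urysohn: embed $B$, and then move the image by an automorphism.

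We regard $d$ as one more binary symbol, with $\uu_{d,1}(r)=\uu_{d,2}(r)=r$. By the triangle inequality, \eqref{UC} then holds for $R=d$ as well.

\begin{definition}
The \emph{diagram} $D(\bar a)$ of a tuple $\bar a=(a_1,\dots,a_m)$ in a pre-structure is the vector of all the numbers $R(a_{j_1},\dots,a_{j_n})$, where $R\in\LL\cup\{d\}$ is $n$-ary and $1\leq j_1,\dots,j_n\leq m$.
\end{definition}

The diagrams of $m$-tuples lie in one finite-dimensional space, which we equip with the maximum norm $\|\cdot\|$. By \eqref{UC}, $D(\bar a)$ is a uniformly continuous function of $\bar a$. We have $D(\bar a)=D(\bar b)$ iff $b_j\mapsto a_j$ is a well-defined embedding. Hence $U$ is Urysohn provided that the following holds.
\begin{itemize}
\item[(E)] If $B$ is a finite structure, $\bar b\in B^m$, $b\in B$, $\bar a\in U^m$ and $D(\bar a)=D(\bar b)$, then $D(\bar a,c)=D(\bar b,b)$ for some $c\in U$.
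\end{itemize}
Here and below $m=0$ is allowed.

\section{Proper Signatures and Amalgamation}

In this section we state the conditions on the moduli and prove the amalgamation lemma.

\begin{definition}\label{def:proper}
Write $I_{R,i}=\{r\geq0:\uu_{R,i}(r)<1\}$.
\begin{enumerate}
\item[(i)] $\LL$ is \emph{semiproper} if for each $n$-ary $R\in\LL$ and $1\leq i\leq n$,
\begin{enumerate}
\item[(a)] $I_{R,i}$ is bounded, and $\uu_{R,i}(r+s)\geq\uu_{R,i}(r)+\uu_{R,i}(s)$ whenever $r,s\geq 0$ and $r+s\in I_{R,i}$;
\item[(b)] if $n\geq2$, there is $K_{R,i}>0$ with $w_{R,i}(r)=\min\{1,K_{R,i}r\}$ for all $r\geq0$.
\end{enumerate}
\item[(ii)] $\LL$ is \emph{proper} if, in addition, for all $R$ and $i$,
\begin{enumerate}
\item[(c)] $\uu_{R,i}$ is upper semicontinuous at each $r\in I_{R,i}$, that is, $\lim_{s\downarrow r}\uu_{R,i}(s)=\uu_{R,i}(r)$.
\end{enumerate}
\end{enumerate}
\end{definition}

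This is \cite[Definition 3.2]{GR}, except for what happens at the right endpoint of $I_{R,i}$. In (c) we make explicit that the limit is also taken at this endpoint, if it belongs to $I_{R,i}$. In place of (b), the wording of \cite{GR} asks only that $\uu_{R,i}(r)=K_{R,i}r$ on $I_{R,i}$. Condition (b) adds that $I_{R,i}=[0,1/K_{R,i})$, which is automatic for continuous moduli.

Both points are forced, since Theorem~\ref{thm:nec} shows that the conditions are necessary as stated here. For example, take one binary symbol whose two moduli equal $r$ for $r<1/2$ and $1$ for $r\geq1/2$. This signature is proper in the wording of \cite{GR}, but it violates (b) and so has no Urysohn pre-structure. Theorem~\ref{thm:main} decides existence for every signature, and therefore contains every true instance of the original statement.

For the rest of this section let $\LL$ be semiproper. We \emph{normalize} its moduli as follows. If $R$ is unary, redefine $\uu_{R,1}$ to be $\infty$ outside $I_{R,1}$. Otherwise, redefine $\uu_{R,i}(r)$ to be $K_{R,i}r$ for all $r$. This changes neither the $w_{R,i}$ nor the pre-structures. Every modulus is now superadditive on all of $[0,\infty)$ and tends to $\infty$. If $\LL$ is proper, every modulus is also upper semicontinuous everywhere. Put
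$$\delta(\epsilon)=\min\{\uu_{R,i}(\epsilon): R\in\LL\cup\{d\},\ 1\leq i\leq\text{arity of }R\}.$$
Then $0<\delta(\epsilon)\leq\epsilon$ for $\epsilon>0$, and $\delta(\epsilon)\to\infty$ as $\epsilon\to\infty$.

The lemma says that near any approximate solution of (E), an exact solution can be adjoined.

\begin{lemma}\label{lem:glue}
Let $M$ and $B$ be pre-structures, and let $\bar a\in M^m$ and $\bar b\in B^m$ satisfy $D(\bar a)=D(\bar b)$. Suppose that $c\in M$, $b\in B$, $\epsilon>0$ and
$$\|D(\bar a,c)-D(\bar b,b)\|\leq\delta(\epsilon).$$
Then some extension of $M$ contains a point $x$ with $D(\bar a,x)=D(\bar b,b)$ and $d(c,x)\leq\epsilon$.
\end{lemma}

\begin{proof}
Put $a_{m+1}=c$, $b_{m+1}=b$, $\epsilon_{m+1}=\epsilon$, and $\epsilon_j=0$ for $j\leq m$. For every $R\in\LL\cup\{d\}$ and all indices,
\begin{equation}\label{eq:close}
|R(a_{j_1},\dots,a_{j_n})-R(b_{j_1},\dots,b_{j_n})|\leq\sum_{i=1}^n\uu_{R,i}(\epsilon_{j_i}).
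\end{equation}
Indeed, the left side is $0$ unless some $j_i=m+1$, and in that case the right side is at least $\delta(\epsilon)$.

Extend the two metrics to the disjoint union $X=M\sqcup B$ by
$$d(y,z)=d(z,y)=\min_{1\leq j\leq m+1}\{d(y,a_j)+\epsilon_j+d(b_j,z)\}\qquad(y\in M,\ z\in B).$$
Let $R\in\LL\cup\{d\}$ be $n$-ary, $\bar y\in M^n$ and $\bar z\in B^n$. Let $j_i$ attain the minimum for the pair $(y_i,z_i)$. By \eqref{UC} in $M$ and in $B$, \eqref{eq:close}, and superadditivity,
\begin{equation}\label{eq:key}
\begin{split}
|R(\bar y)-R(\bar z)|&\leq\sum_{i=1}^n\bigl[\uu_{R,i}(d(y_i,a_{j_i}))+\uu_{R,i}(\epsilon_{j_i})+\uu_{R,i}(d(b_{j_i},z_i))\bigr]\\
&\leq\sum_{i=1}^n\uu_{R,i}(d(y_i,z_i)).
\end{split}
\end{equation}

For $R=d$ this reads $|d(y,y')-d(z,z')|\leq d(y,z)+d(y',z')$. Taking $z=z'$ or $y=y'$ gives the triangle inequalities that bound a distance within $M$ or within $B$. Those that bound a distance between $M$ and $B$ are immediate from the definition. So $d$ is a pseudo-metric on $X$.

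A unary $R\in\LL$ is already defined on $X$, and it satisfies \eqref{UC} by \eqref{eq:key}. If $R\in\LL$ has arity $n\geq2$, then by \eqref{eq:key} it is $1$-Lipschitz on $M^n\cup B^n$ for the pseudo-metric $\rho(\bar p,\bar q)=\sum_iK_{R,i}d(p_i,q_i)$ on $X^n$. Hence
$$\bar p\longmapsto\min\bigl\{1,\ \inf\{R(\bar q)+\rho(\bar p,\bar q):\bar q\in M^n\cup B^n\}\bigr\}$$
extends $R$ to a function $X^n\to[0,1]$. As an infimum of $1$-Lipschitz functions, this function is $1$-Lipschitz, which is \eqref{UC}.

Finally, identify points of $X$ at distance $0$. The relations pass to the quotient by \eqref{UC}, and we obtain a pre-structure in which $M$ and $B$ are embedded. In it, $a_j=b_j$ for $j\leq m$ and $d(c,b)\leq\epsilon$. Take $x=b$.
\end{proof}

\section{Urysohn Structures and Pre-structures}

In this section we prove Theorem~\ref{thm:main}. Existence is shown in Theorems~\ref{thm:pre} and \ref{thm:sep}, and necessity in Theorem~\ref{thm:nec}.

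\subsection{Closed pre-structures}

The following construction works for any signature.

\begin{definition}
Let $\mathcal O$ be a family of subsets of $\bigcup_k\mathbb R^k$. A pre-structure $M$ is \emph{$\mathcal O$-closed} if the following holds for every finite tuple $\bar a$ in $M$ and every $O\in\mathcal O$: if $D(\bar a,x)\in O$ for some $x$ in some extension of $M$, then $D(\bar a,x)\in O$ for some $x\in M$.
\end{definition}

\begin{lemma}\label{lem:closed}
For every $\mathcal O$ there is a nonempty $\mathcal O$-closed pre-structure. It can be taken countable if $\mathcal O$ is countable.
\end{lemma}

\begin{proof}
Let $M_0$ be any one-point structure. Given $M_k$, well-order the pairs $(\bar a,O)$ with $\bar a$ in $M_k$ and $O\in\mathcal O$, and treat them in turn, taking unions at limit stages. If some extension of the current pre-structure has a point $x$ with $D(\bar a,x)\in O$, adjoin one such point; otherwise do nothing. Call the result $M_{k+1}$, and let $M=\bigcup_kM_k$.

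Each pair $(\bar a,O)$ with $\bar a$ in $M$ was treated at some stage, and any extension of $M$ extends the pre-structure of that stage. So $M$ is $\mathcal O$-closed. If $\mathcal O$ is countable, then so is each $M_k$.
\end{proof}

\begin{theorem}\label{thm:pre}
Every semiproper signature has a Urysohn pre-structure.
\end{theorem}

\begin{proof}
Normalize the moduli. Let $\mathcal O$ consist of all singletons, and let $U$ be nonempty and $\mathcal O$-closed. Given the data of (E), apply Lemma~\ref{lem:glue} with any $c\in U$ and a sufficiently large $\epsilon$. It gives a point $x$ with $D(\bar a,x)=D(\bar b,b)$ in an extension of $U$. Hence there is such a point in $U$.
\end{proof}

\subsection{The separable Urysohn structure}

To obtain a separable structure, we replace singletons by open boxes and take the completion.

\begin{theorem}\label{thm:sep}
Every proper signature has a separable Urysohn structure.
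\end{theorem}

\begin{proof}
Normalize the moduli. Let $\mathcal O$ consist of all open boxes with rational vertices, let $M$ be a nonempty countable $\mathcal O$-closed pre-structure, and let $U$ be its metric completion. The relations extend to $U$ by uniform continuity, and \eqref{UC} passes to limits because the moduli are upper semicontinuous. So $U$ is a separable structure. It has the following property.
\begin{itemize}
\item[$(*)$] If $\bar p$ is a finite tuple in $U$, $x$ lies in an extension $N$ of $U$, and $\eta>0$, then $\|D(\bar p,y)-D(\bar p,x)\|<\eta$ for some $y\in U$.
\end{itemize}
Indeed, by uniform continuity there is a tuple $\bar q$ in $M$ so close to $\bar p$ that $\|D(\bar q,z)-D(\bar p,z)\|<\eta/3$ for all $z\in N$. Choose $O\in\mathcal O$ of diameter less than $\eta/3$ containing $D(\bar q,x)$. As $N$ extends $M$, there is $y\in M$ with $D(\bar q,y)\in O$. This $y$ satisfies $(*)$.

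Now take the data of (E), and put
$$e(y)=\|D(\bar a,y)-D(\bar b,b)\|.$$
Pick any $c_0\in U$ and then $r_0>0$ with $e(c_0)\leq\delta(r_0)$. Let $r_k=2^{-k}r_0$. Suppose that $c_k\in U$ satisfies $e(c_k)\leq\delta(r_k)$. By Lemma~\ref{lem:glue}, some extension of $U$ has a point $x$ with $e(x)=0$ and $d(c_k,x)\leq r_k$. Apply $(*)$ with $\bar p=(\bar a,c_k)$ and $\eta=\delta(r_{k+1})\leq r_k$. The entries of $D(\bar p,y)$ include $d(c_k,y)$ and all the entries of $D(\bar a,y)$. We therefore get $c_{k+1}\in U$ with
$$e(c_{k+1})\leq\delta(r_{k+1})\qquad\text{and}\qquad d(c_k,c_{k+1})\leq2r_k.$$
The sequence $(c_k)$ is Cauchy, and $e(c_k)\leq r_k\to0$. Since $e$ is continuous, the limit $c\in U$ satisfies $e(c)=0$. This proves (E).
\end{proof}

\subsection{Necessity of the conditions}

We return to an arbitrary signature with its original moduli. The test structures below are adapted from \cite[Theorems 3.8 and 4.10]{GR}. The second test is applied at all distances, which is what yields the endpoint condition in (b).

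\begin{theorem}\label{thm:nec}
If $\LL$ has a Urysohn pre-structure $U$, then $\LL$ is semiproper. If $U$ is complete, then $\LL$ is proper.
\end{theorem}

\begin{proof}
Fix an $n$-ary $R\in\LL$ and $1\leq i\leq n$, and write $w=w_{R,i}$ and $I=I_{R,i}$. For $p,t\in U$ let $g_p(t)=R(p,\dots,p,t,p,\dots,p)$, with $t$ in the $i$-th place. Then
\begin{equation}\label{eq:g}
|g_p(y)-g_p(z)|\leq w(d(y,z)).
\end{equation}
Each test structure will be a subset $S$ of the real line on which all relations other than $R$ vanish. In particular, a function $f:S\to[0,1]$ with $|f(t)-f(t')|\leq w(|t-t'|)$ defines a pre-structure on $S$ by $R(\bar x)=f(x_i)$.

(a) Let $r,s>0$, and put
$$f(0)=0,\qquad f(r)=w(r),\qquad f(r+s)=\min\{1,w(r)+w(s)\}.$$
Then $f$ defines a structure on $\{0,r\}$ and a structure on $\{r,r+s\}$, and these agree on $\{r\}$. Embed the first into $U$, and then the second with the same image of $r$. Let $y,p,z$ be the images of $0,r,r+s$. Then $g_p(y)=0$, $g_p(z)=f(r+s)$ and $d(y,z)\leq r+s$. By \eqref{eq:g},
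\begin{equation}\label{eq:super}
w(r+s)\geq\min\{1,w(r)+w(s)\}.
\end{equation}
This gives superadditivity on $I$. It also gives $w(\ell)\geq\min\{1,\ell w(1)\}=1$ for large integers $\ell$, so $I$ is bounded.

(b) Suppose $n\geq2$. Fix a coordinate $k\neq i$ and let $r,s>0$. By (a) for the coordinate $k$, there is $T>r+s$ with $w_{R,k}(T-r-s)=1$. On $\{0,r+s,T\}$ define
$$R(\bar x)=\begin{cases}w(r+s)&\text{if $x_i=0$ and $x_k=T$,}\\0&\text{otherwise.}\end{cases}$$
This satisfies \eqref{UC}, since $0$ is at distance at least $r+s$ from the other points and $T$ is at distance at least $T-r-s$ from the other points. Embed it into $U$, and let $y,z,p$ be the images of $0,r+s,T$.

All relations vanish on $\{0,r+s\}$. So the embedding of this subset extends to the structure $\{0,r,r+s\}$ with all relations zero. This gives $q\in U$ with $d(y,q)=r$ and $d(q,z)=s$. By \eqref{eq:g},
$$w(r+s)=g_p(y)-g_p(z)\leq|g_p(y)-g_p(q)|+|g_p(q)-g_p(z)|\leq w(r)+w(s).$$
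Thus equality holds in \eqref{eq:super}. In particular $w$ is additive and nondecreasing on the nondegenerate interval $I$, so $w(r)=Kr$ on $I$ for some $K>0$. For arbitrary $r$, choose a positive integer $\ell$ with $r/\ell\in I$. Then $w(r)=\min\{1,\ell w(r/\ell)\}=\min\{1,Kr\}$.

(c) Suppose that $U$ is complete. At $r=0$ there is nothing to prove, so let $0<r\in I$ and $v=\lim_{s\downarrow r}w(s)$. On $\{0\}\cup\{r+1/\ell:\ell\geq1\}$, let $f(0)=v$ and let $f$ vanish elsewhere. This defines a countable pre-structure, which we embed into $U$. Let $p$ be the image of $0$, and let $z\in U$ be the limit of the images of the points $r+1/\ell$. Then $d(p,z)=r$, $g_p(p)=v$, and $g_p(z)=0$ by continuity. By \eqref{eq:g}, $v\leq w(r)<1$. Hence $\lim_{s\downarrow r}\uu_{R,i}(s)=\uu_{R,i}(r)$.
\end{proof}

Theorems~\ref{thm:pre}, \ref{thm:sep} and \ref{thm:nec} together prove Theorem~\ref{thm:main}.

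\end{document}
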